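\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\setlist[enumerate,1]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand\intd{\mathop{}\!\mathrm{d}}
\newcommand\loc{\mathrm{loc}}
\newcommand\R{\mathbb R}
\newcommand\Q{\mathcal Q}
\renewcommand\P{\mathcal P}
\newcommand\M{\mathrm M}
\newcommand\N{\mathrm N}
\newcommand\av[3]{\langle #1\rangle_{#2,#3}}
\DeclareMathOperator\var{var}
\DeclareMathOperator\Per{Per}

\begin{document}

\title{Gradient Bounds for $L^q$ Maximal Operators\\ up to the Sobolev Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

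\begin{abstract}
The maximal operator $\M_qf=(\M|f|^q)^{1/q}$ is bounded on $L^p(\R^d)$ only for $q<p$. We prove that for gradients the threshold is the Sobolev exponent: for $1<p<d$ the bound $\|\nabla\M_qf\|_p\leq C\|\nabla f\|_p$ holds if and only if $q<dp/(d-p)$. For the uncentered operator over cubes we prove the same at $p=1$, with the variation in place of the $L^1$ norm of the gradient.

We also find the order of the best constant, and at $p=1$ we characterize the convex functions that can take the place of the power $t^q$.
\end{abstract}

\section{Introduction}

Let $d\geq2$ and fix a norm $\|\cdot\|$ on $\R^d$. By a ball we mean an open ball $B(z,r)$ of this norm, so that the maximum norm gives axes-parallel cubes. For $1\leq q<\infty$ and $f\in L^1_\loc(\R^d)$ we consider the uncentered and the centered $L^q$ maximal functions
\[
\M_qf(x)=\sup_{B\ni x}\av fqB,
\qquad
\M_q^{\mathrm c}f(x)=\sup_{r>0}\av fq{B(x,r)},
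\qquad\text{where}\quad
\av fqB=\Bigl(\frac1{|B|}\int_B|f|^q\Bigr)^{1/q}.
\]
For $q=1$ these are the Hardy--Littlewood maximal functions, and we write $\M=\M_1$. Let $\N$ be one of $\M_q$ and $\M_q^{\mathrm c}$. Kinnunen \cite{Kin97} proved for $q=1<p$ that
\begin{equation}\label{eq_goal}
\|\nabla\N f\|_{L^p(\R^d)}\leq C\|\nabla f\|_{L^p(\R^d)}.
\end{equation}
Haj\l asz and Onninen \cite{HO04} extended this to all sublinear operators that commute with translations and are bounded on $L^p$. This covers $q<p$. It gives nothing for $q\geq p$, where $\N f$ does not belong to $L^p$ unless $f=0$.

Our main result determines the full range. Put $p^*=dp/(d-p)$. For $p=1$ we read $\|\nabla f\|_{L^1}$ as the variation $\var f$, and we let $C(p,q)\in[0,\infty]$ be the best constant in \eqref{eq_goal} among all $f\in L^1_\loc(\R^d)$ for which the right hand side is finite.

\begin{theo}\label{theo_goal}
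Let $1\leq q<\infty$ and assume one of the following:
\begin{enumerate}
\item $1<p<d$, the norm is arbitrary, and $\N$ is $\M_q$ or $\M_q^{\mathrm c}$;
\item $p=1$, the balls are cubes, and $\N=\M_q$.
\end{enumerate}
Then $C(p,q)<\infty$ if and only if $q<p^*$. In this range
\[
C(p,q)\sim\Bigl(\frac1q-\frac1{p^*}\Bigr)^{-1/p},
\]
with constants that depend only on $d$, $p$ and the norm.
\end{theo}

For $p\geq d$ every finite $q$ is allowed, and for $1<p<d$ a weak type bound holds at $q=p^*$, see Corollary~\ref{cor_p}. At $p=1$ we treat general convex functions in place of $t^q$, see Theorem~\ref{theo_phi}.

Haj\l asz and Onninen asked in two cases whether a gradient bound survives the failure of the $L^p$ bound: for the Hardy--Littlewood maximal operator at $p=1$, and for the spherical maximal operator. Theorem~\ref{theo_goal} answers the corresponding question for $\M_q$. To our knowledge the range $q>1$, $q\geq p$ has not been considered before.

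Much is known for $p=q=1$. In one dimension the bound is due to Tanaka \cite{Tan02} and Aldaz and P\'erez L\'azaro \cite{AP07} in the uncentered case, and to Kurka \cite{Kur15} in the centered case. In higher dimensions Weigt proved it for the uncentered operator, over Euclidean balls for characteristic functions \cite{Wei22} and over cubes for all functions \cite{Wei21}. For $W^{1,1}$ functions the centered bound was recently obtained by OpenAI \cite{Ope26} for disks in the plane, and by Long \cite{Lon26} for convex bodies with $C^{1,\theta}$ boundary in every dimension. We refer to \cite{Car19,CW26} for more background.

Case (ii) of Theorem~\ref{theo_goal} uses the main theorem of \cite{Wei21}, but does not follow from it by the chain rule. With $g=|f|^q$, the coarea formula turns our claim into
\[
\int_0^\infty\Per\{\M g>\lambda\}\,\lambda^{\frac1q-1}\intd\lambda
\leq C\int_0^\infty\Per\{g>t\}\,t^{\frac1q-1}\intd t.
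\]
The function $g$ need not have bounded variation, and the weight is large at low levels. So we have to show that tall, narrow peaks of $g$ add little perimeter to the low level sets of $\M g$. To this end we cut the peaks off, apply the case $q=1$ to what remains, and regard the peaks as a perturbation of the averages. We then show that raising the averages at one location and one scale $\rho$ by at most $e$ costs at most $e\rho^{d-1}$ in variation, up to constants, however irregularly the increase depends on the ball. A covering argument sums these costs. Case (i) is simpler and rests on a pointwise estimate.

Our argument at $p=1$ is confined to uncentered operators. It does not treat $\M_q^{\mathrm c}$, and for balls other than cubes it only reduces the range $1<q<d/(d-1)$ to the case $q=1$.

\section{Preliminaries and general results}\label{sec_results}

For $B=B(z,r)$ we write $r(B)=r$ and $tB=B(z,tr)$, and $f_B$ is the mean of $f$ over $B$. Constants in $\lesssim$ may depend on $d$, on the norm, and on parameters shown as subscripts.

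For $f\in L^1_\loc(\R^d)$ let $\var f\in[0,\infty]$ be the total variation of its distributional gradient. If $f\notin L^1_\loc(\R^d)$ we put $\var f=\infty$. The perimeter of a set is $\Per E=\var 1_E$, and $\Per(E;B)$ is the part of it in $B$. We use the following facts from \cite[Chapter~3]{AFP00}. The variation is lower semicontinuous under convergence in $L^1_\loc$, the perimeter is subadditive under unions, and the coarea formula
\begin{equation}\label{eq_coarea}
\var f=\int_\R\Per\{f>\lambda\}\intd\lambda
\end{equation}
holds for $f\in L^1_\loc(\R^d)$. By the relative isoperimetric inequality,
\begin{equation}\label{eq_iso}
|E\cap B|=|B|/2\qquad\text{implies}\qquad r(B)^{d-1}\lesssim\Per(E;B).
\end{equation}
We also use the Sobolev embedding: if $1\leq p<d$ and $\|\nabla f\|_{L^p}<\infty$, then
\begin{equation}\label{eq_sobolev}
f-c\in L^{p^*}(\R^d)\qquad\text{for some }c\in\R.
\end{equation}

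\begin{defi}
We say that $\M$ is \emph{bounded in variation} if $\var\M h\lesssim\var h$ for all bounded measurable $h\geq0$.
\end{defi}

We need two results of Weigt.

\begin{theo}[{\cite[Theorem~1.1]{Wei21}}]\label{theo_cubes}
If the balls are cubes, then $\M$ is bounded in variation.
\end{theo}

\begin{lem}[{\cite[Proposition~3.16 and Lemma~3.9]{Wei21}}]\label{lem_dense}
Let $E$ have finite perimeter and let $\Q$ be a finite set of balls $Q$ with $|Q\cap E|\geq4^{-d}|Q|$. Then
\[
\Per\Bigl(E\cup\bigcup\Q\Bigr)\lesssim\Per E.
\]
\end{lem}

The cited proposition applies to the balls of any norm; for Euclidean balls it goes back to \cite{Wei22}. It bounds the $\mathcal H^{d-1}$ measure of the part of $\partial\bigcup\Q$ outside the measure theoretic closure of $E$ by a multiple of $\Per E$. By the cited lemma, the rest of the measure theoretic boundary of $E\cup\bigcup\Q$ lies in that of $E$.

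Our principal estimate measures how much each level of $g$ contributes to the low levels of $\M g$.

\begin{theo}\label{theo_levels}
Assume that $\M$ is bounded in variation. Then for every $0\leq g\in L^1_\loc(\R^d)$ and $a>0$,
\begin{equation}\label{eq_levels}
\int_0^a\Per\{\M g>\lambda\}\intd\lambda
\lesssim\int_0^\infty\min\bigl\{1,(a/t)^{1/d}\bigr\}\Per\{g>t\}\intd t.
\end{equation}
\end{theo}

Let $\Phi:[0,\infty)\to[0,\infty)$ be a convex increasing bijection with right derivative $\Phi'$. Define
\[
\M_\Phi f=\Phi^{-1}\bigl(\M(\Phi(|f|))\bigr)
\]
and
\[
A(\Phi)=\sup_{s>0}\frac1s\int_0^s\Bigl(\frac{\Phi(s)}{\Phi(\sigma)}\Bigr)^{\frac{d-1}d}\intd\sigma,
\qquad
D(\Phi)=\sup_{s>0}\frac{s\Phi'(s)}{\Phi(s)}.
\]
Note that $\M_\Phi$ is built from the means $\Phi^{-1}(\Phi(|f|)_B)$ and not from Luxemburg norms.

\begin{theo}\label{theo_phi}
Assume that $\M$ is bounded in variation, and let $C(\Phi)$ be the best constant in $\var\M_\Phi f\leq C\var f$. Then $C(\Phi)<\infty$ if and only if $A(\Phi)<\infty$. More precisely,
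\[
A(\Phi)\lesssim C(\Phi)\lesssim A(\Phi)D(\Phi),
\qquad
D(\Phi)\leq(2A(\Phi))^{\frac d{d-1}}.
\]
\end{theo}

We prove Theorems~\ref{theo_levels} and~\ref{theo_phi} in Sections~\ref{sec_finite} and~\ref{sec_approx}. For $p>1$ we use the following estimate, proved in Section~\ref{sec_pointwise}.

\begin{pro}\label{pro_pointwise}
Let $1\leq q,s<\infty$ with $1/q\geq1/s-1/d$, let $\N$ be $\M_q$ or $\M_q^{\mathrm c}$, and let $f\in W^{1,s}_\loc(\R^d)$. Then for all $x\neq y$,
\begin{equation}\label{eq_pointwise}
\N f(x)\leq\N f(y)+C\|x-y\|\,\M_s(|\nabla f|)(x).
\end{equation}
The constant depends on $d,q,s$ and the norm. For fixed $p<d$ it is uniform over all $s\leq p$ and all admissible $q$.
\end{pro}

\begin{cor}\label{cor_p}
Let $\N$ be $\M_q$ or $\M_q^{\mathrm c}$, and let $f\in W^{1,1}_\loc(\R^d)$ with $\nabla f\in L^p$.
\begin{enumerate}
\item If $1<p<d$ and $\varepsilon=1/q-1/p^*>0$, then $\|\nabla\N f\|_{L^p}\lesssim_p\varepsilon^{-1/p}\|\nabla f\|_{L^p}$.
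\item If $1<p<d$ and $q=p^*$, then $\|\nabla\N f\|_{L^{p,\infty}}\lesssim_p\|\nabla f\|_{L^p}$.
\item If $d\leq p\leq\infty$ and $\N f\not\equiv\infty$, then $\|\nabla\N f\|_{L^p}\lesssim_{p,q}\|\nabla f\|_{L^p}$.
\end{enumerate}
\end{cor}

\begin{proof}
In (i) define $s$ by $1/s=\min\{1,1/p+\varepsilon\}$. In (ii) let $s=p$. In (iii) take any $1\leq s<d$ with $1/q\geq1/s-1/d$. In each case Proposition~\ref{pro_pointwise} applies. Put $G=\M_s(|\nabla f|)$.

The Hardy--Littlewood maximal theorem gives the three claimed bounds with $G$ in place of $\nabla\N f$. For the constant in (i), note that $p/s-1=\min\{p-1,p\varepsilon\}\gtrsim_p\varepsilon$, and hence
\[
\int G^p=\int\bigl(\M(|\nabla f|^s)\bigr)^{p/s}\lesssim_p\frac1{p/s-1}\int|\nabla f|^p\lesssim_p\frac1\varepsilon\int|\nabla f|^p.
\]
In all cases $G\in L^\sigma_\loc$ for some $1<\sigma<\infty$.

The function $\N f$ is finite at some point. In (iii) this is assumed. In (i) and (ii) it follows from \eqref{eq_sobolev}, because $\N f\leq|c|+\M_{p^*}(f-c)$. By \eqref{eq_pointwise} we obtain $\N f\in L^\sigma_\loc$ and, for each $h\in\R^d$,
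\[
|\N f(x+h)-\N f(x)|\leq C\|h\|\bigl(G(x)+G(x+h)\bigr)\qquad\text{for almost every }x.
\]
So the difference quotients of $\N f$ are bounded in $L^\sigma_\loc$. Passing to weak limits gives $\N f\in W^{1,\sigma}_\loc$ and $|\nabla\N f|\lesssim CG$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_goal}]
Let $\varepsilon=1/q-1/p^*$. For $p>1$ the upper bound is Corollary~\ref{cor_p}(i). For $p=1$ and $\varepsilon>0$ the function $\Phi(t)=t^q$ has $D(\Phi)=q$ and
\[
A(\Phi)=\int_0^1\sigma^{-q(d-1)/d}\intd\sigma=\frac1{q\varepsilon}.
\]
Thus Theorems~\ref{theo_cubes} and~\ref{theo_phi} give $C(1,q)\lesssim1/\varepsilon$.

For the lower bound fix a smooth $f$ with $1_{B(0,1)}\leq f\leq1_{B(0,2)}$. Then $\N f(x)\geq(1+\|x\|)^{-d/q}$, and $\N f$ tends to zero at infinity. Apply Hardy's inequality, which holds for $1\leq p<d$, to the compactly supported functions $(\N f-\eta)_+$ and let $\eta\downarrow0$. This yields
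\[
\|\nabla\N f\|_{L^p}^p\gtrsim_p\int\frac{\N f(x)^p}{\|x\|^p}\intd x\gtrsim_p\int_{\|x\|>1}\|x\|^{-d-dp\varepsilon}\intd x.
\]
The last integral is comparable to $1/\varepsilon$ for $\varepsilon>0$ and is infinite for $\varepsilon\leq0$.
\end{proof}

\begin{rem}
Coifman and Rochberg \cite{CR80} showed that $\M((\M g)^\delta)\lesssim_\delta(\M g)^\delta$ for $0<\delta<1$ whenever $\M g$ is finite almost everywhere. Let $1\leq p<d$ and $1\leq q<\tilde q<p^*$, and take $w=\M_{\tilde q}f$ with respect to cubes. By Theorem~\ref{theo_goal}, every $f\neq0$ with $\|\nabla f\|_{L^p}<\infty$ thus has a majorant $w\geq|f|$ with $\|\nabla w\|_{L^p}\lesssim_{p,\tilde q}\|\nabla f\|_{L^p}$ for which $w^q$ is an $A_1$ weight, with $A_1$ constant independent of $f$.
\end{rem}

\section{Finitely many balls}\label{sec_finite}

In this section we prove \eqref{eq_levels} for $a=1$ in the situation where the peaks of $g$ enter through finitely many balls only.

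\begin{pro}\label{pro_finite}
Assume that $\M$ is bounded in variation. Let $0\leq g\in L^1_\loc(\R^d)$, $T=4\cdot7^d$ and $h=\min\{g,T\}$. For a finite set $\Q$ of balls let
\[
u_\Q=\max\Bigl\{\M h,\ \max_{Q\in\Q}g_Q1_Q\Bigr\}.
\]
Then
\[
\var\min\{u_\Q,1\}\lesssim\int_0^\infty\min\{1,t^{-1/d}\}\Per\{g>t\}\intd t.
\]
\end{pro}

\subsection{Raising the values on balls}

We first sort balls by scale and location. Fix $\kappa>0$ such that an axes-parallel cube of side length $\kappa$ has diameter at most $1/2$ in our norm. For each $n\in\mathbb Z$ partition $\R^d$ into half-open axes-parallel cubes of side length $\kappa2^n$, which we call \emph{cells of scale $n$}. For such a cell $R$ with center $z_R$ put
\[
\rho_R=2^n,\qquad B_R=B(z_R,\rho_R/2).
\]
For a set $\Q$ of balls let
\[
\Q_R=\{B(z,r)\in\Q:z\in R,\ \rho_R\leq r<2\rho_R\}.
\]
The sets $\Q_R$ partition $\Q$, and every $Q\in\Q_R$ satisfies
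\begin{equation}\label{eq_core}
B_R\subset Q,\qquad|B_R|\geq4^{-d}|Q|.
\end{equation}
Sums and unions over $R$ will run over the cells with $\Q_R\neq\emptyset$.

\begin{lem}\label{lem_raise}
Let $0\leq v\in L^1_\loc(\R^d)$ and let $\Q$ be a finite set of balls. For each $Q\in\Q$ let $0\leq\alpha(Q)\leq\beta(Q)$ be numbers such that $v\geq\alpha(Q)$ on $Q$. Put
\[
u=\max\Bigl\{v,\ \max_{Q\in\Q}\beta(Q)1_Q\Bigr\},
\qquad
e_R=\max_{Q\in\Q_R}\bigl(\beta(Q)-\alpha(Q)\bigr).
\]
Then
\[
\var\min\{u,1\}\lesssim\var v+\sum_R\rho_R^{d-1}\min\{1,e_R\}.
\]
\end{lem}

\begin{proof}
We may assume $\var v<\infty$. Let $\alpha_R$ and $\beta_R$ be the maxima of $\alpha$ and $\beta$ on $\Q_R$. Then $0\leq\beta_R-\alpha_R\leq e_R$, and by \eqref{eq_core} we have $v\geq\alpha_R$ and $u\geq\beta_R$ on $B_R$. For $0<\lambda<1$ let
\[
F_\lambda=\{v>\lambda\}\cup\bigcup\{B_R:\beta_R>\lambda\}\subset\{u>\lambda\}.
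\]
A ball $B_R$ with $\alpha_R>\lambda$ is already contained in $\{v>\lambda\}$. Therefore
\begin{equation}\label{eq_Flambda}
\Per F_\lambda\leq\Per\{v>\lambda\}+\sum_{R:\ \alpha_R\leq\lambda<\beta_R}\Per B_R.
\end{equation}
We have
\[
\{u>\lambda\}=F_\lambda\cup\bigcup\{Q\in\Q:\beta(Q)>\lambda\}.
\]
If $Q\in\Q_R$ and $\beta(Q)>\lambda$, then $B_R\subset F_\lambda$, and so $|Q\cap F_\lambda|\geq4^{-d}|Q|$ by \eqref{eq_core}. Hence Lemma~\ref{lem_dense} gives $\Per\{u>\lambda\}\lesssim\Per F_\lambda$.

Now integrate over $0<\lambda<1$ and use \eqref{eq_coarea}. A cell $R$ appears in \eqref{eq_Flambda} only for $\lambda$ in an interval of length at most $\min\{1,e_R\}$, and $\Per B_R\lesssim\rho_R^{d-1}$.
\end{proof}

\subsection{Covering the peaks}

The next lemma is a version of Gustin's boxing inequality \cite{Gus60}, with its standard proof. We record in addition that the covering balls are smaller than the balls of $\Q$ near them.

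\begin{lem}\label{lem_box}
Let $E$ have finite perimeter, and call a ball $P$ \emph{dense} if $|P\cap E|\geq|P|/2$. Let $\Q$ be a finite set of balls such that $Q\not\subset7P$ for all $Q\in\Q$ and all dense $P$. Then there is a countable set $\P$ of balls with the following properties:
\begin{enumerate}
\item $\sum_{P\in\P}r(P)^{d-1}\lesssim\Per E$.
\item The balls $5P$ with $P\in\P$ cover almost all of $E\cap\bigcup\Q$.
\item If $P\in\P$ and $5P$ meets a ball $Q\in\Q$, then $r(P)<r(Q)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $5P$ meets $Q$ and $r(P)\geq r(Q)$, then $Q\subset7P$. So every dense ball has the property in (iii).

Let $Q\in\Q$ and let $x\in Q$ be a density point of $E$. By the previous observation $B(x,r(Q))$ is not dense. By continuity there is a ball $P_x=B(x,r_x)$ with $0<r_x<r(Q)$ and $|P_x\cap E|=|P_x|/2$. These balls have bounded radii, so the Vitali covering lemma provides a countable disjoint subfamily $\P$ satisfying (ii). Its members are dense, which gives (iii). Summing \eqref{eq_iso} over the disjoint balls in $\P$ gives (i).
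\end{proof}

\subsection{Summing over scales}

\begin{proof}[Proof of Proposition~\ref{pro_finite}]
We may assume that the right hand side is finite. Removing a ball $Q\subset\{\M h\geq1\}$ from $\Q$ does not change $\min\{u_\Q,1\}$. So we may also assume
\begin{equation}\label{eq_notinside}
Q\not\subset\{\M h\geq1\}\qquad\text{for all }Q\in\Q.
\end{equation}
Apply Lemma~\ref{lem_raise} with $v=\M h$, $\alpha(Q)=h_Q$ and $\beta(Q)=g_Q$. Since
\[
\var\M h\lesssim\var h=\int_0^T\Per\{g>t\}\intd t,
\]
it remains to prove for $e_R=\max_{Q\in\Q_R}(g-h)_Q$ that
\begin{equation}\label{eq_errors}
\sum_R\rho_R^{d-1}\min\{1,e_R\}\lesssim\int_{T/2}^\infty t^{-1/d}\Per\{g>t\}\intd t.
\end{equation}

For $j\geq0$ let $I_j=(2^{j-1}T,2^jT)$, and choose $t_j\in I_j$ such that $E_j=\{g>t_j\}$ satisfies
\begin{equation}\label{eq_goodlevel}
\Per E_j\leq\frac1{|I_j|}\int_{I_j}\Per\{g>t\}\intd t.
\end{equation}
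If $2^kT<g(x)\leq2^{k+1}T$ for some $k\geq0$, then $x\in E_0\cap\dots\cap E_k$ and $g(x)-h(x)\leq(2^{k+1}-1)T$. Hence
\begin{equation}\label{eq_layers}
g-h\leq T\sum_{j\geq0}2^j1_{E_j}.
\end{equation}

On $E_j$ we have $h\geq T/2$. Thus a ball $P$ with $|P\cap E_j|\geq|P|/2$ satisfies $h_{7P}\geq7^{-d}T/4=1$, which implies $7P\subset\{\M h\geq1\}$. By \eqref{eq_notinside} we can apply Lemma~\ref{lem_box} to $E_j$ and $\Q$. Let $\P_j$ be the resulting set of balls.

Write $P\sim R$ if $5P$ meets a ball in $\Q_R$. By \eqref{eq_layers} and Lemma~\ref{lem_box}(ii),
\[
e_R\lesssim\sum_{j\geq0}\ \sum_{P\in\P_j,\ P\sim R}\frac{2^jr(P)^d}{\rho_R^d}.
\]
The function $t\mapsto\min\{1,t\}$ is subadditive, so
\begin{equation}\label{eq_split}
\sum_R\rho_R^{d-1}\min\{1,e_R\}
\lesssim\sum_{j\geq0}\sum_{P\in\P_j}\ \sum_{R:\ P\sim R}\rho_R^{d-1}\min\Bigl\{1,\frac{2^jr(P)^d}{\rho_R^d}\Bigr\}.
\end{equation}

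Fix $j$ and $P\in\P_j$. If $5P$ meets $Q\in\Q_R$, then $r(P)<r(Q)<2\rho_R$ by Lemma~\ref{lem_box}(iii). So $R$ contains a point within distance $12\rho_R$ of the center of $P$. It follows that for each scale the number of cells $R$ with $P\sim R$ is bounded by a constant. With $L=2^{j/d}r(P)$, the innermost sum in \eqref{eq_split} is therefore at most a constant times
\[
\sum_{n:\ 2^n\leq L}2^{n(d-1)}+L^d\sum_{n:\ 2^n>L}2^{-n}\lesssim L^{d-1}=2^{j(d-1)/d}r(P)^{d-1}.
\]
Here we used $d\geq2$. By Lemma~\ref{lem_box}(i) and \eqref{eq_goodlevel} we conclude
\[
\sum_R\rho_R^{d-1}\min\{1,e_R\}
\lesssim\sum_{j\geq0}2^{j(d-1)/d}\Per E_j
\lesssim\sum_{j\geq0}2^{-j/d}\int_{I_j}\Per\{g>t\}\intd t,
\]
and \eqref{eq_errors} follows.
\end{proof}

\section{Approximation and integration over levels}\label{sec_approx}

\subsection{Passing to all balls}

\begin{proof}[Proof of Theorem~\ref{theo_levels}]
Replacing $g$ by $g/a$ we may assume $a=1$. Enumerate the balls with rational center and radius, and let $\Q_k$ consist of the first $k$ of them. Balls are open and $g_{B(z,r)}$ is continuous in $(z,r)$, so these balls suffice in the supremum that defines $\M g$. Since $\M h\leq\M g$, the functions $u_{\Q_k}$ of Proposition~\ref{pro_finite} increase pointwise to $\M g$. Thus $\min\{u_{\Q_k},1\}\to\min\{\M g,1\}$ in $L^1_\loc$, and by \eqref{eq_coarea} and lower semicontinuity
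\[
\int_0^1\Per\{\M g>\lambda\}\intd\lambda=\var\min\{\M g,1\}\leq\liminf_{k\to\infty}\var\min\{u_{\Q_k},1\}.
\]
Now apply Proposition~\ref{pro_finite}.
\end{proof}

\begin{cor}\label{cor_weights}
Assume that $\M$ is bounded in variation. Let $w:(0,\infty)\to[0,\infty)$ be nonincreasing and put
\[
\tilde w(t)=\frac1d\,t^{-\frac1d}\int_0^tw(\lambda)\lambda^{\frac1d-1}\intd\lambda.
\]
Then for every $0\leq g\in L^1_\loc(\R^d)$,
\[
\int_0^\infty w(\lambda)\Per\{\M g>\lambda\}\intd\lambda\lesssim\int_0^\infty\tilde w(t)\Per\{g>t\}\intd t.
\]
\end{cor}

\begin{proof}
For $w=1_{(0,a)}$ we have $\tilde w(t)=\min\{1,(a/t)^{1/d}\}$, and the claim is \eqref{eq_levels}. It extends to $a=\infty$ by monotone convergence. In general $w=\int_0^\infty1_{\{w>\tau\}}\intd\tau$, and each set $\{w>\tau\}$ is empty or an interval starting at $0$. Both sides are linear in $w$, so Tonelli's theorem completes the proof.
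\end{proof}

\subsection{Convex functions}

\begin{proof}[Proof of Theorem~\ref{theo_phi}]
Write $A=A(\Phi)$, $D=D(\Phi)$ and $d'=d/(d-1)$.

We begin with the lower bound. Let $B=B(0,1)$ and $f=s1_B$. For $0<\sigma<s$ the set $\{\M_\Phi f>\sigma\}$ is bounded, and it contains $tB$ whenever $1\leq t^d<\Phi(s)/\Phi(\sigma)$. By \eqref{eq_coarea} and the isoperimetric inequality,
\[
\var\M_\Phi f\gtrsim\int_0^s\Bigl(\frac{\Phi(s)}{\Phi(\sigma)}\Bigr)^{\frac{d-1}d}\intd\sigma.
\]
Since $\var f\lesssim s$, this proves $A\lesssim C(\Phi)$.

From now on let $A<\infty$. For $0<\sigma\leq s$ we restrict the integral in the definition of $A$ to $(0,\sigma)$ and use that $\Phi$ is increasing. This gives
\begin{equation}\label{eq_growth}
\Phi(s)\leq(As/\sigma)^{d'}\Phi(\sigma).
\end{equation}
By convexity $s\Phi'(s)\leq\Phi(2s)\leq(2A)^{d'}\Phi(s)$, which is the claimed bound for $D$.

Let $\var f<\infty$, and put $g=\Phi(|f|)$ and $u=\M_\Phi f$. By \eqref{eq_growth} we have $g\leq\Phi(1)(1+(A|f|)^{d'})$. So by \eqref{eq_sobolev} the function $g$ is at most a constant plus an integrable function. In particular $g\in L^1_\loc$, and $\M g$ and $u$ are finite almost everywhere.

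Let $w$ be the right derivative of the concave function $\Phi^{-1}$. It is nonincreasing, and $w(\Phi(s))=1/\Phi'(s)$. For $t=\Phi(s)$ the substitution $\lambda=\Phi(\sigma)$ gives
\[
\tilde w(t)=\frac1{d\,\Phi(s)}\int_0^s\Bigl(\frac{\Phi(s)}{\Phi(\sigma)}\Bigr)^{\frac{d-1}d}\intd\sigma\leq\frac{As}{\Phi(s)}\leq AD\,w(t).
\]
By Corollary~\ref{cor_weights}, the same substitution and \eqref{eq_coarea},
\begin{equation}\label{eq_final}
\begin{aligned}
\int_0^\infty\Per\{u>s\}\intd s
&=\int_0^\infty w(\lambda)\Per\{\M g>\lambda\}\intd\lambda\\
&\lesssim AD\int_0^\infty w(t)\Per\{g>t\}\intd t
=AD\var|f|\leq AD\var f.
\end{aligned}
\end{equation}

It remains to check that $u\in L^1_\loc$, for then the left hand side of \eqref{eq_final} equals $\var u$. Let $B$ be a ball and let $m<\infty$ be a median of $u$ on $B$. For $k\geq m$ it is also a median of $u_k=\min\{u,k\}$. The Poincar\'e inequality and \eqref{eq_final} give
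\[
\int_B|u_k-m|\lesssim r(B)\var u_k\lesssim r(B)AD\var f.
\]
Letting $k\to\infty$ we obtain $u\in L^1(B)$.
\end{proof}

\section{The pointwise estimate}\label{sec_pointwise}

In this section we prove Proposition~\ref{pro_pointwise}, an inequality of the type used by Haj\l asz \cite{Haj96} to describe Sobolev functions. We compare a ball with a slightly larger one. This is a familiar device for $q=1$, see for instance Buckley \cite{Buc99}. For $q>1$ the point is that on the added shell the $L^q$ mean can be bounded from below by the $L^1$ mean.

\begin{lem}\label{lem_enlarge}
Let $B\subsetneq B'$ be balls, let $\theta=|B|/|B'|$ and let $0\leq f\in L^q(B')$. Then
\[
\av fqB-\av fq{B'}\leq(1-\theta)\av{f-f_B}qB+f_B-f_{B'}.
\]
\end{lem}

\begin{proof}
Let $S=B'\setminus B$. By the concavity of $t\mapsto t^{1/q}$ and H\"older's inequality,
\[
\av fq{B'}\geq\theta\av fqB+(1-\theta)\av fqS\geq\theta\av fqB+(1-\theta)f_S=\theta\bigl(\av fqB-f_B\bigr)+f_{B'}.
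\]
Hence
\[
\av fqB-\av fq{B'}\leq(1-\theta)\bigl(\av fqB-f_B\bigr)+f_B-f_{B'},
\]
and $\av fqB-f_B\leq\av{f-f_B}qB$ by Minkowski's inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro_pointwise}]
Replacing $f$ by $|f|$ we may assume $f\geq0$. Put $\delta=\|x-y\|$ and $G=\M_s(|\nabla f|)$. Let $B=B(z,r)$ contain $x$, with $z=x$ if $\N=\M_q^{\mathrm c}$. For $0\leq\tau\leq1$ let
\[
B_\tau=B\bigl(z+\tau(y-x),\,r+\tau\delta\bigr).
\]
Each $B_\tau$ contains $B$, and therefore $x$. The ball $B_1$ contains $y$, and it is centered at $y$ if $z=x$. So in both cases $\av fq{B_1}\leq\N f(y)$.

We estimate the two terms in Lemma~\ref{lem_enlarge} with $B'=B_1$. First,
\[
1-\theta=1-\Bigl(\frac r{r+\delta}\Bigr)^d\leq\frac{d\delta}r.
\]
The Sobolev--Poincar\'e inequality shows that $f\in L^q_\loc$ and
\[
\av{f-f_B}qB\leq Cr\av{\nabla f}sB\leq CrG(x),
\]
with a constant that is uniform for $1\leq s\leq p<d$ and $q\leq s^*$. So the first term is at most $Cd\delta G(x)$.

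Second, $f_{B_\tau}$ is the mean of $f(z+\tau(y-x)+(r+\tau\delta)\xi)$ over $\xi\in B(0,1)$. For smooth $f$, differentiation in $\tau$ gives
\[
|f_B-f_{B_1}|\lesssim\delta\int_0^1\av{\nabla f}1{B_\tau}\intd\tau,
\]
and this extends to $f\in W^{1,1}_\loc$ by mollification. Since $x\in B_\tau$, the integrand is at most $G(x)$.

Together these estimates show $\av fqB\leq\N f(y)+C\delta G(x)$. Taking the supremum over $B$ proves \eqref{eq_pointwise}.
\end{proof}

\begin{thebibliography}{AFP00}

\bibitem[AP07]{AP07}
J.~M. Aldaz and J.~P\'erez L\'azaro.
Functions of bounded variation, the derivative of the one dimensional maximal function, and applications to inequalities.
\emph{Trans. Amer. Math. Soc.} 359 (2007), 2443--2461.

\bibitem[AFP00]{AFP00}
L.~Ambrosio, N.~Fusco and D.~Pallara.
\emph{Functions of Bounded Variation and Free Discontinuity Problems}.
Oxford University Press, 2000.

\bibitem[Buc99]{Buc99}
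S.~M. Buckley.
Is the maximal function of a Lipschitz function continuous?
\emph{Ann. Acad. Sci. Fenn. Math.} 24 (1999), 519--528.

\bibitem[Car19]{Car19}
E.~Carneiro.
Regularity of maximal operators: recent progress and some open problems.
arXiv:1912.04625.

\bibitem[CW26]{CW26}
E.~Carneiro and J.~Weigt.
On the variation and asymptotics of maximal functions.
arXiv:2610.18544.

\bibitem[CR80]{CR80}
R.~R. Coifman and R.~Rochberg.
Another characterization of BMO.
\emph{Proc. Amer. Math. Soc.} 79 (1980), 249--254.

\bibitem[Gus60]{Gus60}
W.~Gustin.
Boxing inequalities.
\emph{J. Math. Mech.} 9 (1960), 229--239.

\bibitem[Haj96]{Haj96}
P.~Haj\l asz.
Sobolev spaces on an arbitrary metric space.
\emph{Potential Anal.} 5 (1996), 403--415.

\bibitem[HO04]{HO04}
P.~Haj\l asz and J.~Onninen.
On boundedness of maximal functions in Sobolev spaces.
\emph{Ann. Acad. Sci. Fenn. Math.} 29 (2004), 167--176.

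\bibitem[Kin97]{Kin97}
J.~Kinnunen.
The Hardy--Littlewood maximal function of a Sobolev function.
\emph{Israel J. Math.} 100 (1997), 117--124.

\bibitem[Kur15]{Kur15}
O.~Kurka.
On the variation of the Hardy--Littlewood maximal function.
\emph{Ann. Acad. Sci. Fenn. Math.} 40 (2015), 109--133.

\bibitem[Lon26]{Lon26}
Z.~Long.
Endpoint gradient bounds for centered convex maximal operators and probability kernels.
arXiv:2610.35760.

\bibitem[Ope26]{Ope26}
OpenAI.
An endpoint gradient bound for the centered disk maximal operator.
Preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[Tan02]{Tan02}
H.~Tanaka.
A remark on the derivative of the one-dimensional Hardy--Littlewood maximal function.
\emph{Bull. Austral. Math. Soc.} 65 (2002), 253--258.

\bibitem[Wei21]{Wei21}
J.~Weigt.
The variation of the uncentered maximal operator with respect to cubes.
arXiv:2109.10747.

\bibitem[Wei22]{Wei22}
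J.~Weigt.
Variation of the uncentered maximal characteristic function.
\emph{Rev. Mat. Iberoam.} 38 (2022), 823--849.

\end{thebibliography}

\end{document}
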